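\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\mm}{\mathbf m}
\newcommand{\II}{\mathbf I^*}
\newcommand{\mst}{M_{\mathrm{st}}}
\newcommand{\must}{\mu_{\mathrm{st}}}
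\newcommand{\Muh}{\widehat{\mathcal M}^{\mathrm{uh}}_k}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\sht}{sht}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\AH}{AH}

\title{On linear quotients by nilpotent vector fields and additive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} Posva and Yasuda determined the MMP singularities and the stringy motivic invariant of the quotient of an affine space by a nilpotent linear vector field whose Jordan blocks have size at most $p$. With R\"osler, they showed that both agree with those of the corresponding $\bZ/p$-quotient. We determine both for every nilpotent linear vector field. In the absence of pseudo-reflections, the MMP singularities always agree with those of the corresponding $\bZ/p^n$-quotient, but the stringy invariants agree only when the blocks have size at most $p$. In that range we extend the equality to all finite subgroup schemes of $\bG_a$ of a given order, and we show that their quotients are the fibres of a flat family with a simultaneous log resolution. For order $p$ this answers a question of Posva and Yasuda.
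\end{quote}

\tableofcontents

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic $p>0$. A nilpotent endomorphism $N$ of a $k$-vector space $V$ gives two quotient varieties: one by the vector field $\partial\colon c\mapsto Nc$, and one by the automorphism $\sigma=1+N$. When $N^p=0$ these are the linear $\alpha_p$- and $\bZ/p$-quotients, and their birational invariants are known to coincide. The purpose of this article is to find how far this coincidence extends to group schemes of higher order, and to resolve the singularities of the family that links the two quotients.

To set up notation, take integers $d_1\geq\dots\geq d_l\geq0$ with $d_1\geq 1$, and let $N$ be the multiplication by $x$ on
\[
V=\bigoplus_{\lambda=1}^l k[x]/(x^{d_\lambda+1}),\qquad d=\dim V .
\]
Define $n$ by $p^{n-1}\leq d_1<p^n$, so that $\sigma$ has order $p^n$. We put
\[
\II=\{(\lambda,j)\mid 1\leq j\leq d_\lambda\},\qquad
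\bD=\sum_{(\lambda,j)\in\II}j,\qquad
\rho=\rk N^{p^{n-1}},
\]
and we write $V/\partial=\Spec\sO(V)^\partial$ and $V/\sigma=\Spec\sO(V)^\sigma$. The condition $\rho\geq2$ says that there are no pseudo-reflections. For $n=1$ it is equivalent to $\bD\geq2$, and for the study of $V/\partial$ it is no loss of generality (Remark~\ref{rmk:reflection}).

Suppose that $n=1$ and $\bD\geq 2$. Posva and Yasuda \cite{PY} proved that $V/\partial$ is log canonical (lc), canonical or terminal exactly when $\bD$ is at least $p-1$, $p$ or $p+1$ respectively. These are the conditions found for $V/\sigma$ in \cite{Yas14,Yas19}. They also computed the stringy motivic invariant $\mst(V/\partial)$ and, using a combinatorial identity proved by R\"osler in the appendix to \cite{PY}, obtained the equality $\mst(V/\partial)=\mst(V/\sigma)$ conjectured by Tonini and Yasuda \cite{ToY}. Our first three theorems remove the bound on the size of the Jordan blocks.

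\begin{introthm}[Section \ref{sec:MMP}]\label{thm:MMP}
Suppose that $n\geq2$ and $\rho\geq2$. Then $V/\partial$ is lc if and only if $\rho\geq p-1$, canonical if and only if $\rho\geq p$, and terminal if and only if $\rho\geq p+1$. The same holds for $V/\sigma$.
\end{introthm}

For $V/\sigma$, Tanno \cite{Tan}, building on \cite{TaY}, gave a system of $n$ inequalities that characterizes log canonicity and whose strict form implies canonicity. He solved this system when there is a single block.

We also obtain a closed formula for the stringy invariant. Let $\val$ be the $p$-adic valuation. For $\mm=(m_0,\dots,m_{n-1})\in\bZ_{\geq0}^n$ and $0\leq j<p^n$ set
\begin{equation}\label{eq:A}
e_j(\mm)=\Big\lceil \frac1p\sum_{\nu=1}^{j}m_{\val(\nu)}\Big\rceil,
\qquad
A(\mm)=\sum_{(\lambda,j)\in\II}e_j(\mm)-\sum_{i=1}^{n}e_{p^i-1}(\mm),
\end{equation}
and let $\mathbf 1_0,\dots,\mathbf 1_{n-1}$ be the standard basis of $\bZ^n$.

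\begin{introthm}[Section \ref{sec:formula}]\label{thm:mst}
Let $n$ be arbitrary. If $\rho\geq2$ and $V/\partial$ is canonical, then
\[
\mst(V/\partial)=\sum_{\mm\in\{0,\dots,p-1\}^n}\bL^{d-A(\mm)}
\prod_{i\colon m_i\neq0}\frac{1-\bL^{-1}}{1-\bL^{-A(p\mathbf 1_i)}} .
\]
\end{introthm}

In view of Theorem~\ref{thm:MMP}, one might expect the Tonini--Yasuda equality to hold for all Jordan types. In fact it fails for every type not covered by \cite{PY}.

\begin{introthm}[Section \ref{sec:comparison}]\label{thm:comparison}
If $\rho\geq2$ and $V/\partial$ is canonical, then $\mst(V/\partial)=\mst(V/\sigma)$ if and only if $N^p=0$.
\end{introthm}

The equality does extend to higher order in another direction. When $N^p=0$, the additive group $\bG_a$ acts on $V$ by $a\mapsto\exp(aN)$, and $\alpha_p$ and $\bZ/p$ occur as its subgroup schemes of order $p$. Its subgroup schemes of order $p^r$ include $\alpha_{p^r}$, every finite subgroup $(\bZ/p)^r\subset k$, and mixtures of the two kinds. It turns out that only the order matters.

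\begin{introthm}[Sections \ref{sec:MMP} and \ref{sec:formula}]\label{thm:Ga}
Suppose that $N^p=0$ and $\bD\geq2$. Let $G\subset\bG_a$ be a finite subgroup scheme of order $q>1$. Then $V/G$ is lc if and only if $\bD\geq q-1$, canonical if and only if $\bD\geq q$, and terminal if and only if $\bD\geq q+1$. If $\bD\geq q$, then
\[
\mst(V/G)=\bL^d+\frac{\bL^{l-1}(\bL-1)\sum_{m=1}^{q-1}\bL^{m-\sht_q(m)}}{1-\bL^{q-1-\bD}},
\qquad
\sht_q(m)=\sum_{(\lambda,j)\in\II}\Big\lfloor\frac{jm}{q}\Big\rfloor .
\]
\end{introthm}

The subgroup schemes of order $q=p^r$ are the kernels $G_s$ of the additive polynomials
\[
P_s(a)=a^{p^r}+s_{r-1}a^{p^{r-1}}+\dots+s_0a,\qquad s\in S=\bA^r .
\]
They form a finite flat group scheme $\mathbf G$ over $S$, and we let $\sX=(V\times S)/\mathbf G$. For $q=p$, a pullback of $\sX\to S$ is the degeneration of \cite[\S3]{PY}. It is left open there whether its special fibre is the $\alpha_p$-quotient, and the question closing \cite[\S6]{PY} asks whether it has a simultaneous resolution. We answer both questions affirmatively, for every $q$.

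\begin{introthm}[Sections \ref{sec:degeneration} and \ref{sec:resolution}]\label{thm:family}
Suppose that $N^p=0$ and $\bD\geq2$.
\begin{enumerate}
\item The Hilbert series of $\sO(V)^{G_s}$ does not depend on $s\in S(k)$. The morphism $\sX\to S$ is flat, and the quotient commutes with every base change. In particular $\sX_s=V/G_s$.
\item There is a projective morphism $\sY\to\sX$, with $\sY$ smooth over $S$, that is an isomorphism over the smooth locus $\sX^\circ$ of $\sX\to S$, and such that $\sY\setminus\sX^\circ$ is a simple normal crossing divisor relative to $S$.
\end{enumerate}
\end{introthm}

The resolution starts from the weighted blow-up of \cite[\S4]{PY}. For the constant group $\bZ/p$, Fan and Li \cite{FL} showed that the quotient of this blow-up has tame quotient singularities. When all blocks have size two, they also described the quotient map as a torsor under a rescaled group scheme. We use such a rescaling for all block sizes and over the whole of $S$.

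Theorems~\ref{thm:MMP}--\ref{thm:Ga} use no resolution. We write the stringy invariant as an integral of volumes of lattices over a space of torsors. This follows the pattern of the wild McKay correspondence \cite{Yas14} and of its conjectural version for $\alpha_p$ in \cite{ToY}; for our groups a rational slice gives a direct proof. The main step is the exact computation of the volumes for $V/\partial$ (Proposition~\ref{prop:latticeF}), which is an infinitesimal counterpart of the formula of Tanno and Yasuda \cite{TaY}. For groups of order $p$ we get a new proof of the Tonini--Yasuda equality.

\section{Preliminaries}

\subsection{Notations and conventions}
We keep the notation of the introduction and put $M=p^{n-1}$. We write $\sO=k[[t]]$ and $K=k((t))$, and we extend $\ord=\ord_t$ to an algebraic closure $\overline K$. We set $\deg=-\ord$. The degree of a vector is the largest degree of its coordinates, and a vector is \emph{integral} if its degree is at most $0$. In statements about arcs, $k$ is tacitly allowed to be replaced by any algebraically closed extension.

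\begin{remark}\label{rmk:reflection}
Suppose that $\rho=1$, so $d_1=M$ and $d_\lambda<M$ for $\lambda>1$. If $c_0,\dots,c_M$ are the coordinates on the first block, then $\partial^M=c_0\,\partial/\partial c_M$. The kernel of $\partial^M$ is the polynomial ring in $c_M^p$ and the other coordinates. On it $\partial$ acts linearly, with the first block replaced by blocks of sizes $M$ and $1$. By iterating, we see that $V/\partial$ is an affine space or a quotient of the same kind with $\rho\geq2$.
\end{remark}

From now on we assume that $\rho\geq2$.

\subsection{Witt vectors}\label{sec:witt}
Let $U$ be the group of Witt vectors $a=(a_0,\dots,a_{n-1})$ of length $n$, and let $\AH$ be the Artin--Hasse exponential. Recall that $X\AH'(X)/\AH(X)=\sum_{i\geq0}X^{p^i}$, and that
\[
E(a)=\prod_{i=0}^{n-1}\AH(a_ix^{p^i})
\]
satisfies $E(a+a')\equiv E(a)E(a')\pmod{x^{p^n}}$ \cite[Chapter V]{Ser}. So $U$ acts on $V$. For $n=1$ this is the action of $\bG_a$ by $\exp(aN)$. We consider $X=V/G$, where $G$ is the kernel of one of the following isogenies $\wp\colon U\to U$.
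\begin{itemize}
\item[(F)] $\wp$ is the Frobenius $F$. Then $G$ has height one and its Lie algebra acts through the span of the $\partial^{p^i}$. So $X=V/\partial$.
\item[(AS)] $\wp=F-1$. Then $G=\bZ/p^n$, and a generator acts by $\AH(N)$, which is conjugate to $\sigma$. So $X\cong V/\sigma$.
\item[(P)] $n=1$ and $\wp=P_s$ has degree $q$.
\end{itemize}
In the first two cases we set $q=p$.

Let $V^\circ=V\setminus\ker N^M$, with image $X^\circ\subset X$. If $c\in V^\circ$, then $E(a)c=c$ forces $E(a)\equiv1\pmod{x^{M+1}}$, hence $a=0$. Thus $U$ acts on $V^\circ$ with scheme-theoretically trivial stabilizers.

Let $h\in\sO(V)^U$ be the constant coefficient of the first component. Let $\Sigma\subset V_h$ be the locus where the coefficients of $x,x^p,\dots,x^{M}$ in the first component vanish. Consider
\begin{equation}\label{eq:slice}
U\times\Sigma\longrightarrow V_h,\qquad (w,c')\longmapsto E(w)c' .
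\end{equation}
Order the coordinates by blocks and then by powers of $x$, putting $w_i$ in the place of the missing coefficient of $x^{p^i}$. Then \eqref{eq:slice} is triangular, with diagonal entry $h$ in these $n$ places and $1$ elsewhere. So it is an isomorphism, and $X_h\cong U\times\Sigma$ with coordinates $(y,c')$, where $y=\wp(w)$.

\begin{lemma}\label{lem:form}
The smooth locus of $X$ is $X^\circ$, and $\omega_X$ is generated by $h^n\,dy\wedge dc'$.
\end{lemma}

\begin{proof}
Let $U$ act on $V\times U$ by $w\cdot(c,y)=(E(-w)c,\,y+\wp(w))$. The morphism
\[
\pi\colon V\times U\to X,\qquad (c,\wp(a))\mapsto [E(a)c]
\]
is a $U$-torsor over $X^\circ$, because $G$ acts freely on $V^\circ$. So $X^\circ$ is smooth. Dividing the invariant volume form $dc\wedge dy$ by the invariant form $dw$ of $U$ gives a generator of $\omega_{X^\circ}$. It generates $\omega_X$, since $X$ is normal and $X\setminus X^\circ$ has codimension $\rho\geq2$. The subvariety $\Sigma\times U$ is a section of $\pi$ over $X_h$, and \eqref{eq:slice} has Jacobian $h^n$. So this generator is $\pm h^n\,dy\wedge dc'$.

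Over the smooth locus of $X$ the finite morphism $V\to X$ is flat. There $G\times V\to V\times_XV$ is a morphism of finite locally free $V$-schemes of equal rank, and it is an isomorphism in codimension one. Its determinant is then a unit, so $G$ acts freely. As $\ker N^M$ is fixed by the non-trivial subgroup $G\cap\{a_0=\dots=a_{n-2}=0\}$, its image is singular.
\end{proof}

\subsection{Stringy motivic invariant}
As in \cite[\S2.4]{PY}, we use the Grothendieck ring of varieties modulo universal homeomorphisms, localized at $\bL=[\bA^1]$ and completed. We denote it by $\Muh$. In this ring, a morphism that is bijective on geometric points preserves classes of constructible sets. Also, a constructible family of $e$-dimensional linear subspaces over a base $B$ has class $[B]\bL^e$, since it becomes a vector bundle after stratification and purely inseparable base change. The dimension of an element of $\Muh$ means half the degree of its virtual Poincar\'e series.

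Let $I\subset\sO_X$ be the ideal such that $I\omega_X$ is the image of $\Omega_X^d$. For a measurable set $C$ of arcs put $\must(C)=\int_C\bL^{\ord I}d\mu_X$, so that $\mst(X)=\must(J_\infty X)$. Let $\mld(X)$ be the infimum of the log discrepancies of the divisors centred in the singular locus. As $\omega_X$ is invertible, $X$ is lc, canonical or terminal if and only if $\mld(X)$ is at least $0$, $1$ or $2$ respectively.

\begin{proposition}[{\cite[Proposition 2.1]{Yas19}}]\label{prop:yasuda}
Let $X$ be a normal variety of dimension $d$ with $\omega_X$ invertible. Suppose that, up to measure zero, the set of arcs through its singular locus is a countable union of measurable sets $C_i$ for which $\must(C_i)$ converges. Then $\mld(X)=d-\sup_i\dim\must(C_i)$.
\end{proposition}

A \emph{bounded cylinder} in $K^d$ is the preimage $C\subset t^{-e}\sO^d$ of a constructible subset $\overline C$ of some $t^{-e}\sO^d/t^{e'}\sO^d$. Its volume is $\vol(C)=[\overline C]\bL^{-de'}$. We use the same terms in $B\times K^d$ for a constructible set $B$. Consider a triangular substitution $\xi_i\mapsto g_i\xi_i+g_i'$, where the coefficients of $g_i,g_i'\in K$ are polynomials in those of $\xi_1,\dots,\xi_{i-1}$. If each $\ord g_i$ is constant on $C$, it multiplies $\vol(C)$ by $\bL^{-\sum\ord g_i}$.

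Return to $X=V/G$. Through the coordinates $(y,c')$, a cylinder $C$ of arcs of $X$ on which $\ord h=e$ is a bounded cylinder in $K^d$, and
\begin{equation}\label{eq:cv}
\must(C)=\bL^{d-ne}\vol(C).
\end{equation}
Indeed, multiplying the coordinates other than $h$ by a large power of $h$ gives a birational morphism $X\to\bA^d$ that is an open immersion on $X_h$. Then \eqref{eq:cv} follows from Lemma~\ref{lem:form} and the change of variables formula \cite[Chapter 6]{CLNS} for this morphism.

\section{Degeneration of the rings of invariants}\label{sec:degeneration}

In this section and the next, $n=1$ and $q=p^r$. We set $s_r=1$. Let $R_m$ be the space of polynomials in $T$ of degree at most $m$, on which $\bG_a$ acts by translation. Since $d_\lambda<p$, we may identify $V$ with $\bigoplus_\lambda R_{d_\lambda}$ and $N$ with $d/dT$.

Representations of $G_s$ are modules over the local algebra $\Lambda_s=(k[T]/P_s)^*$. As $T$ is primitive, the formula $(\delta_s\phi)(f)=\phi(Tf)$ defines a derivation $\delta_s$ of $\Lambda_s$. For $s=0$, let $\gamma_0,\dots,\gamma_{q-1}$ be the basis dual to the powers of $T$. Then $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$ and $\delta_0\gamma_i=\gamma_{i-1}$, and the elements of the maximal ideal have zero $p$-th power.

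The next lemma is a form of the classical isomorphism between the presentations of the Zassenhaus Lie algebra (cf.\ \cite{Ree}). We include a proof.

\begin{lemma}\label{lem:zassenhaus}
For each $s\in S(k)$ there are a unit $g\in\Lambda_0$ and an algebra isomorphism $\iota\colon\Lambda_0\to\Lambda_s$ that carries $g^{-1}\delta_0$ to $\delta_s$.
\end{lemma}

\begin{proof}
Put $g=\sum_{i=0}^r s_i^{1/p^i}\gamma_{p^{r-i}-1}$ and $\xi=g^{-1}\delta_0$. By induction on $m$,
\[
\delta_0^m=\sum_{\Pi}\Big(\prod_{B\in\Pi}\delta_0^{|B|-1}(g)\Big)\xi^{|\Pi|},
\]
where $\Pi$ runs through the partitions of a set with $m$ elements. Take this set to be $\bZ/q$. Translation permutes the partitions without changing their terms, so only the invariant partitions contribute in characteristic $p$. These are the partitions into cosets of a subgroup. Hence
\[
0=\delta_0^q=\sum_{i=0}^r\big(\delta_0^{p^{r-i}-1}(g)\big)^{p^i}\xi^{p^i}=P_s(\xi).
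\]
For the last equality, note that $\delta_0^{q-1}(g)=s_0$, and that for $i\geq1$ only the constant term $s_i^{1/p^i}$ survives the $p^i$-th power.

Let $\varepsilon\colon\Lambda_0\to k$ be the augmentation, and define $\iota(\phi)(f)=\varepsilon(f(\xi)\phi)$ for $f\in k[T]/P_s$. The Leibniz rule shows that $\iota$ is an algebra homomorphism, and clearly $\iota\xi=\delta_s\iota$. Its kernel is a proper ideal stable under $\xi$, hence under $\delta_0$, so it is zero. Both algebras have dimension $q$.
\end{proof}

\begin{proposition}\label{prop:tensor}
For any $m_1,\dots,m_b\geq0$, the dimension of $(R_{m_1}\otimes\dots\otimes R_{m_b})^{G_s}$ does not depend on $s\in S(k)$.
\end{proposition}

\begin{proof}
For a commutative algebra $\Lambda$ with a derivation $\delta$, let $\Lambda[T;\delta]$ be the Ore extension with relations $\phi T=T\phi+\delta(\phi)$. It contains the $\Lambda$-bimodules $\Phi_m(\Lambda,\delta)=\bigoplus_{i\leq m}T^i\Lambda$. If $g$ is a unit, the substitution $T\mapsto Tg$ gives $\Phi_m(\Lambda,g\delta)\cong\Phi_m(\Lambda,\delta)$. So $\Phi_m(\Lambda_0,\delta_0)$ and $\Phi_m(\Lambda_s,\delta_s)$ are isomorphic as bimodules, once the two algebras are identified by $\iota$.

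Let $W$ be a representation of $G_s$. For the diagonal action on $k[T]\otimes W$ we have $\phi\cdot(Tw)=T(\phi\cdot w)+\delta_s(\phi)\cdot w$. Therefore
\[
R_m\otimes_kW\cong\Phi_m(\Lambda_s,\delta_s)\otimes_{\Lambda_s}W .
\]
By induction on $b$, starting from the trivial module, the $\Lambda_0$-module and the $\Lambda_s$-module $R_{m_1}\otimes\dots\otimes R_{m_b}$ are isomorphic via $\iota$. The invariants are the socles of these modules.
\end{proof}

We pass to symmetric powers by Hermite reciprocity. The use of binary forms in the modular invariant theory of $\bZ/p$ goes back to Almkvist and Fossum \cite{AF}.

\begin{proof}[Proof of Theorem~\ref{thm:family}(1)]
Multiplication of linear forms identifies the projective space of lines in $R_e$ with $(\bP^1)^e/\mathfrak S_e$. Hence the space of forms of degree $m$ on $R_e$ is $\bG_a$-equivariantly isomorphic to $(R_m^{\otimes e})^{\mathfrak S_e}$. For $e<p$ this is a direct summand of $R_m^{\otimes e}$. So each graded piece $W$ of $\sO(V)$ is a direct summand of a sum of tensor products of modules $R_m$.

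For any finite-dimensional $\bG_a$-module, the dimension of the $G_s$-invariants is upper semicontinuous in $s$. If it is constant for a direct sum, it is thus constant for each summand. By Proposition~\ref{prop:tensor}, $\dim W^{G_s}$ is constant.

The module $(W\otimes\sO(S))^{\mathbf G}$ is the kernel of a map of free $\sO(S)$-modules $W\otimes\sO(S)\to W\otimes\sO(\mathbf G)$. We have shown that this map has constant rank. As $S$ is reduced, its cokernel is locally free. So its kernel is locally free and commutes with base change.
\end{proof}

\section{Simultaneous resolution}\label{sec:resolution}

We view a point of $V$ as a tuple of polynomials $f(T)$, so that $V^\circ$ consists of the non-constant tuples. By Theorem~\ref{thm:family}(1) and Lemma~\ref{lem:form}, $\sX^\circ=(V^\circ\times S)/\mathbf G$. The weighted blow-up of \cite{PY} is given by the substitution $f(T)\mapsto f(uT)$. If the group is rescaled by the same substitution, its action becomes free.

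\begin{proposition}\label{prop:stack}
There is a tame stack $\sW$, smooth over $S$ and with diagonalizable stabilizers, whose coarse space is projective over $\sX$. The reduced preimage of $\sX\setminus\sX^\circ$ is a divisor $\sE$ that is smooth over $S$, and $\sW\setminus\sE\cong\sX^\circ$.
\end{proposition}

\begin{proof}
Over $B=S\times\bA^1_u$, let $\widetilde{\mathbf G}\subset\bG_a\times B$ be the kernel of
\[
\widetilde P(a)=u^qP_s(a/u)=\sum_{i=0}^rs_iu^{q-p^i}a^{p^i}.
\]
It is finite and flat over $B$. The ring $C=\sO(V\times B)^{\widetilde{\mathbf G}}$ is finitely generated, and $\sO(V\times B)$ is finite over it. Give degree $j$ to the coefficients of $T^j$, degree $0$ to the $s_i$, and degree $-1$ to $u$ and $a$. Both $\widetilde P$ and the coaction are homogeneous, so $C$ is $\bZ$-graded.

The morphism $(f,s,u)\mapsto(f(uT),s)$ identifies $\sO(V\times S)$ with the degree zero part of $\sO(V\times B)$. Where $u\neq0$, it carries translation by a root $a$ of $\widetilde P$ to translation by the root $a/u$ of $P_s$. Invariance can be tested after inverting $u$, so $C_0=\sO(\sX)$.

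Let $Z\subset\Spec C$ be the complement of the zero locus of the elements of positive degree. By finiteness its preimage is $V^\circ\times B$. There $\bG_a$ has trivial stabilizers, so $V^\circ\times B\to Z$ is a $\widetilde{\mathbf G}$-torsor. By flat descent, $Z$ is smooth over $B$.

Set $\sW=[Z/\bG_m]$ and $\sE=\{u=0\}$. Both are smooth over $S$. The stack $\sW$ is covered by the open substacks $[\Spec(C/(\phi-1))/\mu_m]$ with $\phi\in C_m$ and $m>0$. So it is tame with diagonalizable stabilizers, and its coarse space is $\Proj C_{\geq0}$. Setting $u=1$ identifies $\sW\setminus\sE$ with $\sX^\circ$. Finally $\sE$ maps into $\sX\setminus\sX^\circ$, because $f(uT)$ is constant when $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}(2)]
We use Bergh's destackification theorem \cite[Theorem 1.2]{Ber}. It applies to a tame stack with diagonalizable stabilizers, smooth and of finite presentation over a quasi-compact scheme $S$, with a relative simple normal crossing divisor. It provides a sequence of blow-ups and root constructions along $S$-smooth centres, after which the coarse space is smooth over $S$. On this coarse space, the transform of the given divisor and the exceptional divisors form a relative simple normal crossing divisor. The sequence is functorial for smooth stabilizer-preserving morphisms.

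Apply this to $(\sW,\sE)$ and let $\sY$ be the resulting coarse space. Functoriality for $\sX^\circ\to\sW$ and for $\sX^\circ\to S$ shows that all centres lie over $\sE$. So $\sY\to\sX$ is an isomorphism over $\sX^\circ$, and the boundary divisor is $\sY\setminus\sX^\circ$. Blow-ups induce projective morphisms of coarse spaces and root constructions induce isomorphisms, so $\sY\to\sX$ is projective.
\end{proof}

\begin{corollary}
The degeneration of \cite[\S3]{PY} has special fibre $V/\alpha_p$, and it admits a simultaneous log resolution.
\end{corollary}

\begin{proof}
In that degeneration the group is $\{a^p=s^{p-1}a\}$ over $\bA^1_s$, and its section $a=s$ acts by $1+sN$. So $a$ acts by $\exp(aN_s)$, where $N_s=s^{-1}\log(1+sN)$ and both series are truncated modulo $N^p$. The substitution $x\mapsto s^{-1}\log(1+sx)$ is an automorphism of $V\otimes k[s]$ that conjugates $N$ to $N_s$. Hence the degeneration is the pullback of $\sX\to S$, for $q=p$, along $s\mapsto-s^{p-1}$. Both parts of Theorem~\ref{thm:family} are stable under this base change.
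\end{proof}

\section{Singularities and stringy motivic invariants}

We return to $X=V/G$ in any of the three cases of Section~\ref{sec:witt}.

\subsection{Integration over torsors}
Let $U^-\subset U(K)$ be the subgroup of Witt vectors with components in $t^{-1}k[t^{-1}]$. Let $\Delta\subset U^-$ be the set of those in which no exponent of $t$ is divisible by $q$. Arguing one component at a time, we see that $U(K)=U^-\oplus U(\sO)$ and that
\begin{equation}\label{eq:reduce}
\Delta\times U^-\longrightarrow U^-,\qquad(z,w)\longmapsto z+\wp(w)
\end{equation}
is bijective, with bounded sets having bounded preimages. So $\Delta$ is a set of representatives for $U(K)/(\wp U(K)+U(\sO))$. An arc of $X$ on which $h$ is not identically zero has coordinates $(y,c')$. We call the representative $z\in\Delta$ of $y$ its \emph{type}.

For $z\in\Delta$, choose $a\in U(\overline K)$ with $\wp(a)=z$ and put
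\[
L_z=\{c\in V(K)\mid E(a)c\text{ is integral}\}=\{c\in V(K)\mid \pi(c,z)\in X(\sO)\}.
\]
This is an $\sO$-lattice, and the second description shows that it varies constructibly with $z$. Define $v(z)\in\bZ$ by $\vol(L_z)=\bL^{-v(z)}$.

\begin{proposition}\label{prop:unfold}
Let $B\subset\Delta$ be a bounded constructible set on which $v$ is constant. The arcs with type in $B$ have $\must$-measure $[B]\bL^{d-v}$. All arcs of non-zero type pass through the singular locus, and the arcs of type zero that do so have measure $\bL^{d-\rho}$.
\end{proposition}

\begin{proof}
Fix $e\geq0$. Let $C_e\subset U(K)\times\Sigma(K)$ be the set of arcs with type in $B$ and $\ord h=e$. Consider also the bounded cylinders
\begin{align*}
C_e'&=\{(z,w,c')\in B\times U(K)\times\Sigma(K)\mid E(w)c'\in L_z,\ \ord h=e\},\\
C_e''&=\{(z,c)\in B\times V(K)\mid c\in L_z,\ \ord h=e\}.
\end{align*}
The set $C_e$ is stable under translation of $y$ by $U(\sO)$, because $\wp$ is finite. The set $C_e'$ is stable under translation of $w$ by $U(\sO)$. The addition map $U^-\times U(\sO)\to U(K)$ is triangular with diagonal entries $1$, and $U(\sO)$ has volume $1$. So $\vol(C_e)$ and $\vol(C_e')$ can be computed on the subsets where $y$, respectively $w$, lies in $U^-$. These two subsets correspond under the bijective morphism \eqref{eq:reduce}. Hence $\vol(C_e)=\vol(C_e')$ in $\Muh$.

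The triangular map \eqref{eq:slice} gives $\vol(C_e'')=\bL^{-ne}\vol(C_e')$. By \eqref{eq:cv} we get $\must(C_e)=\bL^d\vol(C_e'')$. Summing over $e$ gives $\bL^d$ times the volume of the family of lattices $(L_z)_{z\in B}$, that is, $[B]\bL^{d-v}$.

An arc of $X^\circ$ lifts along the smooth morphism $\pi$ to an $\sO$-point of $V^\circ\times U$, so it has type zero. For $z=0$ we have $L_0=V(\sO)$, and the arcs through the singular locus correspond above to the $c$ whose reduction lies in $\ker N^M$. This subset has volume $\bL^{-\rho}$.
\end{proof}

For $z\in\Delta$ define
\[
u_{-1}=0,\qquad u_i=\max\{pu_{i-1},\deg z_i\},\qquad m_i=u_i-pu_{i-1}.
\]
The sequences $\mm$ that occur are those in which each $m_i$ is zero or is positive and not divisible by $q$. We call them \emph{admissible}. The stratum $\Delta_\mm\subset\Delta$ is defined by $\deg z_i\leq u_i$ when $m_i=0$, and by $\deg z_i=u_i$ otherwise. Thus
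\begin{equation}\label{eq:strata}
[\Delta_\mm]=(1-\bL^{-1})^{\#\{i\mid m_i\neq0\}}\,\bL^{\dim\Delta_\mm},
\qquad
\dim\Delta_\mm=\sum_{i=0}^{n-1}\Big\lceil\frac{(q-1)u_i}{q}\Big\rceil .
\end{equation}
We will see in all three cases that $v$ takes a constant value $v(\mm)$ on $\Delta_\mm$. Propositions~\ref{prop:yasuda} and~\ref{prop:unfold} then give
\begin{equation}\label{eq:master}
\mld(X)=\min\Big\{\rho,\ \inf_{\mm\neq0}\big(v(\mm)-\dim\Delta_\mm\big)\Big\},
\qquad
\mst(X)=\sum_\mm[\Delta_\mm]\,\bL^{d-v(\mm)},
\end{equation}
where $\mm$ is admissible, and the second formula holds whenever the sum converges.

\subsection{Volumes of the lattices}

\begin{lemma}\label{lem:latticeP}
In case \textup{(P)} we have $v(m)=\sum_{(\lambda,j)\in\II}\lceil jm/q\rceil$.
\end{lemma}

\begin{proof}
We may assume that $m>0$. Then $\deg a=m/q$ is not an integer, so $1,a,\dots,a^{p-1}$ have distinct degrees modulo $\bZ$. The coefficients of $\exp(ax)\sum_ic_ix^i$ are the sums $\sum_jc_{i-j}a^j/j!$, and such a sum is integral only if all its terms are. On the block of index $\lambda$, the lattice is therefore given by $\ord c_{d_\lambda-j}\geq jm/q$ for $0\leq j\leq d_\lambda$.
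\end{proof}

For the other two cases, write $j=\sum_ij_ip^i$ in base $p$ for $0\leq j<p^n$, and put
\[
\beta_i=\frac{u_i-u_{i-1}}{p},\qquad \epsilon_j=\sum_{i=0}^{n-1}j_i\beta_i .
\]
Telescoping gives
\begin{equation}\label{eq:epsilon}
\epsilon_{p^i-1}=\frac{(p-1)u_{i-1}}{p},\qquad \epsilon_j-\epsilon_{j-1}=\frac{m_{\val(j)}}{p}.
\end{equation}
In particular $\lceil\epsilon_j\rceil$ is the number $e_j=e_j(\mm)$ of \eqref{eq:A}, and it is non-decreasing in $j$.

\begin{proposition}\label{prop:latticeF}
In case \textup{(F)} we have $v(\mm)=\sum_{(\lambda,j)\in\II}e_j$. Consequently $v(\mm)-\dim\Delta_\mm=A(\mm)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by \eqref{eq:strata} and \eqref{eq:epsilon}.

Here $a_i=z_i^{1/p}$ lies in $K'=k((\tau))$, where $\tau^p=t$. The derivation $\theta=\tau\,d/d\tau$ has kernel $K$ and does not increase degrees. Write $K'_{\leq b}$ for the set of elements of degree at most $b$. If $\theta f\in K'_{\leq b}$, then $f\in K+K'_{\leq b}$. Modulo $x^{p^n}$ we have
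\[
\theta E(a)=\Big(\sum_{i=0}^{n-1}\kappa_ix^{p^i}\Big)E(a),
\qquad
\kappa_i=\sum_{\nu\leq i}a_\nu^{p^{i-\nu}-1}\theta a_\nu .
\]
When $z_\nu\neq0$ its degree is prime to $p$. So the non-zero terms of $\kappa_i$ have the pairwise distinct degrees $p^{i-\nu-1}\deg z_\nu$. Hence $\deg\kappa_i=u_i/p$ if $u_i>0$, and $\kappa_i=0$ otherwise.

For $0\leq j<p^n$ let $H_j=E(a)\cdot K[x]/(x^{j+1})$. This is the space of solutions $f=\sum f_\nu x^\nu$ in $K'[x]/(x^{j+1})$ of
\begin{equation}\label{eq:ode}
\theta f=\sum_i\kappa_ix^{p^i}f .
\end{equation}
Let $H_j(b)$ be the set of solutions of degree at most $b$, and let $\eta_j\geq0$ be the least degree of an element of $H_j$ with $f_0=1$. Multiplication by $x$ identifies $H_{j-1}(b)$ with the kernel of the map $f\mapsto f_0$ on $H_j(b)$, whose image is $t^{\lceil\eta_j-b\rceil}\sO$. Since $E(a)\equiv1\pmod x$, it follows that
\begin{equation}\label{eq:covolume}
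\vol\big(E(a)^{-1}H_j(b)\big)=\bL^{-\sum_{\nu=0}^j\lceil\eta_\nu-b\rceil}.
\end{equation}
As $L_z=\bigoplus_\lambda E(a)^{-1}H_{d_\lambda}(0)$, it suffices to prove that $\eta_j=\epsilon_j$ for all $j$.

\smallskip
\emph{Step 1: $\eta_j\geq\epsilon_j$.} Suppose that $f\in H_j$ satisfies $x^{p^{i+1}}f=0$. By \eqref{eq:ode},
\[
\kappa_ix^{p^i}f=\theta f-\sum_{\nu<i}\kappa_\nu x^{p^\nu}f ,
\]
and the right-hand side has degree at most $\deg f+u_{i-1}/p$. Hence $\deg(x^{p^i}f)\leq\deg f-\beta_i$; this is also true, trivially, when $u_i=0$. Now take any $f\in H_j$ with $f_0=1$. Multiply it $j_i$ times by $x^{p^i}$, for $i=n-1,\dots,0$ in this order. At the stage $i$ the current element is killed by $x^{p^{i+1}}$, so the estimate applies. We obtain $0=\deg(x^jf)\leq\deg f-\epsilon_j$.

\smallskip
\emph{Step 2: $\eta_j\leq\sum_ij_i\eta_{p^i}$.} Consider the divided power algebra over $K'$ with basis $\gamma_0,\gamma_1,\dots$ and derivation $\delta\gamma_\nu=\gamma_{\nu-1}$. The map $f\mapsto f(\delta)\gamma_j$ identifies $H_j$ with the set of elements in the span of $\gamma_0,\dots,\gamma_j$ that are killed by $\theta-\sum_i\kappa_i\delta^{p^i}$. This operator is a derivation, so its kernel is closed under products. Moreover $\prod_i\gamma_{p^i}^{j_i}$ is a non-zero constant multiple of $\gamma_j$. The inequality follows by multiplying elements that realize the $\eta_{p^i}$.

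\smallskip
\emph{Step 3: $\eta_{p^i}\leq\beta_i$.} We use induction on $i$. For $i=0$, take $f=1+a_0x$. Let $i\geq1$, and put $j=p^i$, $b=\beta_i$ and $b'=u_{i-1}/p$. Then $b+b'=u_i/p\geq pb'$. By Steps 1 and 2 and the induction hypothesis,
\[
\eta_{j-1}=\epsilon_{j-1}=(p-1)b'\leq b .
\]
Consider the $k$-vector space
\[
Q=(K+K'_{\leq b+b'})/(K+K'_{\leq b}).
\]
Its dimension is the number of non-integers in $\frac1p\bZ\cap(b,b+b']$, namely $pb'-\lfloor b+b'\rfloor+\lfloor b\rfloor$.

Any $g\in H_{j-2}(b)$ lifts to some $\tilde g\in H_{j-1}$, uniquely up to $Kx^{j-1}$. By \eqref{eq:ode} we have $\deg\theta\tilde g_{j-1}\leq b+b'$. So $g\mapsto\tilde g_{j-1}$ defines a linear map $\varphi\colon H_{j-2}(b)\to Q$. Its kernel is the image of the truncation map $H_{j-1}(b)\to H_{j-2}(b)$, and truncation has kernel $t^{\lceil-b\rceil}\sO x^{j-1}$. By \eqref{eq:covolume}, the rank of $\varphi$ is
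\[
\lceil\eta_{j-1}-b\rceil-\lceil-b\rceil=pb'-\lfloor b+b'\rfloor+\lfloor b\rfloor ,
\]
where we used that $pb'$ is an integer. Hence $\varphi$ is surjective.

Choose $f\in H_j$ with $f_0=1$ and with $f_0,\dots,f_{j-1}$ of degree at most $(p-1)b'$. Then
\[
\theta f_j=\kappa_i+\sum_{\nu<i}\kappa_\nu f_{j-p^\nu}
\]
has degree at most $\max\{b+b',pb'\}=b+b'$. So $f_j$ has a class in $Q$, which equals $\varphi(g)$ for some $g$. Choose the lift $\tilde g$ so that $\deg(f_j-\tilde g_{j-1})\leq b$. Then $f-x\tilde g\in H_j$ has constant term $1$ and degree at most $b$. This proves Step~3, and the three steps give $\eta_j=\epsilon_j$.
\end{proof}

In case (AS) the answer is known. We write $v'$ for the function $v$ in that case.

\begin{proposition}[Tanno--Yasuda]\label{prop:latticeAS}
Put $\beta_i'=\sum_{\nu\leq i}p^{\nu-i}\beta_\nu$. Then
\[
v'(\mm)=\sum_{(\lambda,j)\in\II}\Big\lceil\sum_ij_i\beta_i'\Big\rceil .
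\]
\end{proposition}

\begin{proof}
The module $E(a)L_z$ consists of the integral vectors $f\in V(K(a))$ with $\psi(f)=E(\psi(a)-a)f$ for every $\psi\in\mathrm{Gal}(K(a)/K)$. Since $\det E(a)=1$, the number $v'(z)$ is the order of the determinant of a basis of this module. This is the $v$-function of the wild McKay correspondence. If $z_0\neq0$, the $u_i$ are the upper ramification jumps of $K(a)/K$, the $p^{i+1}\beta_i'$ are the lower ones, and the formula is \cite[Theorem 3.11]{TaY}; see also \cite[\S2.2]{Tan}. If $z_\nu$ is the first non-zero component, we apply that case to the shorter vector $(z_\nu,\dots,z_{n-1})$ and to the Jordan blocks of $N^{p^\nu}$. This gives the same formula, because $\beta_i=0$ for $i<\nu$.
\end{proof}

\subsection{MMP singularities}\label{sec:MMP}
Since $\rho\geq2$, the term $\rho$ in \eqref{eq:master} does not affect whether $X$ is lc, canonical or terminal.

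\begin{proof}[Proof of Theorem~\ref{thm:MMP}]
Suppose first that $\rho\geq p-1$. We claim that
\begin{equation}\label{eq:bound}
A(\mm)\geq(\rho-p+1)\,e_M .
\end{equation}
Call $(\lambda,j)\in\II$ \emph{large} if $j\geq M$. There are $\rho$ large pairs, and each has $e_j\geq e_M$. In \eqref{eq:A}, the pairs $(1,p^i-1)$ with $1\leq i<n$ cancel all the negative terms except $e_{pM-1}$. So it suffices to find a set $J$ of other pairs, exactly $p-1$ of them large, with $\sum_{(\lambda,j)\in J}\epsilon_j\geq\epsilon_{pM-1}$. Note that $\epsilon_{pM-1}=(p-1)\epsilon_M+\epsilon_{M-1}$, and that $\epsilon_j+\epsilon_{M-1-j}=\epsilon_{M-1}$ for $j<M$.
\begin{enumerate}
\item If $M\geq5$, take any $p-1$ large pairs. Add $(1,1)$ and $(1,M-2)$ if $p$ is odd, and add $(1,2)$ and $(1,M-3)$ if $p=2$.
\item If $M\leq4$, $l\geq 2$ and $d_2\geq M$, take any $p-1$ large pairs and add $(2,M-1)$.
\item Otherwise $M\in\{2,3,4\}$, and $\rho\geq2$ forces $d_1\geq M+1$. Take the pairs $(1,j)$ with $j$ in $\{3\}$, $\{1,3,4\}$ or $\{2,5\}$ respectively. These numbers add up to $pM-1$ without carries in base $p$.
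\end{enumerate}
This proves \eqref{eq:bound}. For $\mm\neq0$ we also have
\begin{equation}\label{eq:growth}
e_M\geq\beta_{n-1}\geq\frac{p-1}{p^2}\,u_{n-1}>0 .
\end{equation}
Hence $A(\mm)\geq\rho-p+1$. By \eqref{eq:master} and Proposition~\ref{prop:latticeF}, the three conditions are sufficient for $V/\partial$. As $\beta_i'\geq\beta_i$, we have $v'\geq v$, so they are sufficient for $V/\sigma$ as well.

For necessity we may assume that $\rho\leq p$. Then $d_1\leq M+p-1<2M$, because $n\geq2$. For $\mm=(0,\dots,0,p-1)$ we find $v(\mm)=v'(\mm)=\rho$ and $\dim\Delta_\mm=p-1$. So both quotients have $\mld\leq\rho-p+1$.
\end{proof}

\begin{proof}[Proof of the criteria in Theorem~\ref{thm:Ga}]
By Lemma~\ref{lem:latticeP} and \eqref{eq:master}, we must bound
\[
A_q(m)=\sum_{(\lambda,j)\in\II}\Big\lceil\frac{jm}{q}\Big\rceil-\Big\lceil\frac{(q-1)m}{q}\Big\rceil
\]
for $m>0$ not divisible by $q$. We have
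\begin{equation}\label{eq:period}
A_q(q-1)=\bD-q+1,\qquad A_q(m+q)=A_q(m)+\bD-q+1 .
\end{equation}
The first equality shows that the three conditions are necessary. By the second, for sufficiency we only need to consider $1\leq m<q$, where $\lceil(q-1)m/q\rceil=m$.

If $\bD\geq q-1$, then $A_q(m)\geq0$ by subadditivity of the ceiling. No $jm/q$ is an integer, since $j<p$. So if $\bD\geq q$, the sum of the ceilings exceeds $\bD m/q\geq m$, and $A_q(m)\geq1$. If $\bD\geq q+1$, the same argument applies after removing the pair $(1,1)$, which contributes $1$. So $A_q(m)\geq2$.
\end{proof}

\subsection{Computation of the stringy motivic invariants}\label{sec:formula}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:Ga}]
By \eqref{eq:strata}, \eqref{eq:master} and \eqref{eq:period},
\[
\mst(V/G)=\bL^d+\frac{1-\bL^{-1}}{1-\bL^{q-1-\bD}}\sum_{m=1}^{q-1}\bL^{d-A_q(m)} .
\]
Since $\II$ has $d-l$ elements, $d-A_q(m)=l+m-\sht_q(m)$ for $1\leq m<q$.
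\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
As $V/\partial$ is canonical, $A(\mm)$ tends to infinity with $\mm$. This follows from \eqref{eq:period} if $n=1$, and from \eqref{eq:bound} and \eqref{eq:growth} if $n\geq2$. So the series in \eqref{eq:master} converges, and
\[
\mst(V/\partial)=\sum_{\mm\text{ admissible}}(1-\bL^{-1})^{\#\{i\mid m_i\neq0\}}\,\bL^{d-A(\mm)} .
\]
By \eqref{eq:A} we have $A(\mm+p\mathbf 1_i)=A(\mm)+A(p\mathbf 1_i)$, and in particular $A(p\mathbf 1_i)>0$. Summing over the residue class modulo $p$ of each non-zero $m_i$ gives the formula.
\end{proof}

\section{Comparison with linear \texorpdfstring{$\bZ/p^n$}{Z/p\^{}n}-quotients}\label{sec:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The strata $\Delta_\mm$ are the same in cases (F) and (AS), and $v'\geq v$. So both series in \eqref{eq:master} converge, and
\[
\mst(V/\partial)-\mst(V/\sigma)=\sum_\mm[\Delta_\mm]\big(\bL^{d-v(\mm)}-\bL^{d-v'(\mm)}\big).
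\]
If $n=1$, then $\beta_0'=\beta_0$ and every term vanishes. Let $n\geq2$, and take an admissible $\mm$ with $m_0>p^n$. Then
\[
\beta'_{n-1}-\beta_{n-1}\geq p^{1-n}\beta_0=m_0/p^n>1 ,
\]
so the pair $(1,M)$ contributes more to $v'(\mm)$ than to $v(\mm)$. Thus some term is non-zero. The Poincar\'e series of each non-zero term has leading coefficient $1$, so the terms of top dimension cannot cancel.
\end{proof}

\begin{example}
Let $p=2$ and let $N$ be a single block of size $4$, so that $n=\rho=2$. Both quotients are canonical and not terminal. Here $A(\mm)=e_2=\lceil(m_0+m_1)/2\rceil$, and Theorem~\ref{thm:mst} gives
\[
\mst(V/\partial)=\bL^4+3\bL^3 .
\]
The number $v'(\mm)-\dim\Delta_\mm$ equals $\lceil m_1/2\rceil$ if $m_0=0$, and $m_0+1+\lfloor m_1/2\rfloor$ if $m_0$ is odd. Hence
\[
\mst(V/\sigma)=\bL^4+\bL^3+\frac{2\bL^3}{\bL+1}.
\]
Even the stringy Euler numbers differ: they are $4$ and $3$.
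\end{example}

\end{document}
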